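\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Integral representations on Henkin-Leiterer domains]
{A direct construction of integral representations on
Henkin-Leiterer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ehsani's integral representation for
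$(0,q)$-forms, $q\ge1$, on strictly pseudoconvex domains with singular
boundary. We write down a kernel with three terms and verify the
representation by differentiating it once. The defining function need
not be a Morse function, and the resulting $L^\infty$ estimate holds
with a lower power of the weight.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth strictly pseudoconvex domain with a Levi metric, a
$(0,q)$-form $f$ with $q\ge1$ can be recovered from $\db f$ and
$\db^*f$ by explicit integral operators, up to smoothing errors. This
is a theorem of Lieb and Range \cite{LR}; see also \cite{LM}. Ehsani
\cite{Eh} extended it to domains with singular boundary.

Let $X$ be a complex manifold of dimension $n$. A domain
$D\subset\subset X$ is a \emph{Henkin-Leiterer domain} if near
$\partial D$ it is given by $r<0$, with $r$ smooth and strictly
plurisubharmonic. Nothing is assumed about $dr$. We fix a Hermitian
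metric on $X$ which equals $\sum r_{j\bar k}\,d\zeta_jd\bar\zeta_k$
near $\partial D$, and we put
\[
\gamma=|\partial r|,\qquad
\cD_q=L^2_{(0,q)}(D)\cap\Dom(\db)\cap\Dom(\db^*).
\]
The symbol $Z_1$ stands for any integral operator of type 1 (see
Definition \ref{type} and Remark \ref{compare}). Such operators map
$L^{p_1}$ to $L^{p_2}$ when $1/p_2>1/p_1-1/(2n+2)$. Terms containing
$\db f$ are absent when $q=n$.

\begin{thrm}[Ehsani]\label{ehsani}
Suppose that $r$ is a Morse function. Then there are integral
operators $\tilde T_q:L^2_{(0,q+1)}(D)\to L^2_{(0,q)}(D)$ of type 1,
$0\le q<n$, with
\begin{equation}\label{eh1}
\gamma^3f=\tilde T_q\db f+\tilde T_{q-1}^*\db^*f+\text{error terms}
\end{equation}
for all $f\in\cD_q$, $q\ge1$. With the error terms included, one has
\begin{equation}\label{eh2}
\gamma^3f=Z_1(\gamma^2\db f)+Z_1(\gamma^2\db^*f)+Z_1f.
\end{equation}
\end{thrm}

The proof in \cite{Eh} exhausts $D$ by smooth domains and approximates
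$f$ on them by a density theorem of Henkin and Iordan \cite{HI}. On
each smooth domain it follows \cite{LR}: the
Bochner-Martinelli-Koppelman formula is transformed by Koppelman's
homotopy formula and Stokes' theorem. This leaves a term which is too
singular. Its leading part is shown to cancel, component by component,
in a frame whose derivatives blow up at the critical points of $r$.

We use none of these steps. Our kernel \eqref{K} visibly satisfies the
boundary condition of $\db^*$, so a form in $\cD_q$ can be paired with
it on $D$ itself. The cancellation is a single computation with
exterior and interior multiplications. The singular points are handled
by a change of scale. Extend $r$ smoothly from a neighborhood of
$\partial D$ so that $r<0$ on all of $D$, and put
\[
R=(\gamma^2+|r|)^{1/2}.
\]
The kernel is cut off at a distance $\approx R(z)$ from $z$, and after
magnification by $1/R(z)$ all estimates are uniform. We obtain the
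following statement, from which Theorem \ref{ehsani} follows by the
Leibniz rule, with a single error term $Z_1f$ in \eqref{eh1}.

\begin{thrm}\label{main}
On any Henkin-Leiterer domain there are explicit integral operators
$T_q$, $0\le q<n$, and $E_q$, $1\le q\le n$, of type 1 such that
\[
f=T_q\db f+T_{q-1}^*\db^*f+E_q(f/R)
\qquad\text{for all } f\in\cD_q,\ 1\le q\le n.
\]
\end{thrm}

Several ingredients are due to others. The role of the Levi metric
goes back to Greiner and Stein \cite{GS}, and the use of the
approximate symmetry of the Levi polynomial to Kerzman and Stein
\cite{KS}. The functions $\phi$ and $P$ below, the notion of type and
the final iteration are adapted from \cite{LR,Eh}. The shape of our
kernel, a derivative of a Green function plus a tangential correction,
is suggested by the explicit solutions on the Siegel domain \cite{St}
and on the ball \cite{HP}. Terms of the same shape occur in the
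principal parts which Ehsani and Lieb \cite{EL} compute, taking the
representation of \cite{Eh} as known. Balls of radius comparable to
$\gamma(z)$ are used to estimate integrals in \cite{Eh2}, following
Schmalz. What we add is the direct verification. Apart from calculus,
it relies only on the generalized Young inequality.

\section{Operators of type 1}

We normalize so that, for the Euclidean metric, the $d\bar\zeta^J$ are
orthonormal and $dV$ is Lebesgue measure. Other conventions amount to
multiplying $r$ and the metric by a constant, and $dV$ by another. The
geodesic distance is denoted by $\rho(\zeta,z)$. \emph{All
differential operators act in the variable $\zeta$.}

A \emph{chart} is a coordinate ball $U$, so small that $\rho^2$ is
smooth near $\overline U\times\overline U$, with an orthonormal frame
$\omega^j=\sum_kA_{jk}d\zeta_k$ which is smooth near $\overline U$.
The frame is not adapted to the boundary. Let $L_1,\dots,L_n$ be the
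dual frame. Writing $e_j$ for $\bar\omega^j$, we regard $(0,q)$-forms
as functions with values in $\Lambda^q=\Lambda^q\mathbb C^n$, and
kernels as matrix valued functions. A vector $v\in\mathbb C^n$ also
denotes the operator $v\wedge{}$, and $\dagger$ is the adjoint of a
matrix. With $\ip uv=\sum u_j\bar v_j$ we have on $\Lambda^q$
\begin{equation}\label{alg}
uv=-vu,\quad uv^\dagger+v^\dagger u=\ip uv,\quad
\sum e_je_j^\dagger=q,\quad \sum e_j^\dagger e_j=n-q.
\end{equation}
Up to smooth terms of order zero, $\db$ is $\sum e_j\bar L_j$ and its
formal adjoint $\vartheta$ is $-\sum e_j^\dagger L_j$. For a scalar
function $g$,
\begin{equation}\label{leibniz}
\db(gv)=(\db g)v+g\,\db v,\qquad
\vartheta(gv)=-(\db\bar g)^\dagger v+g\,\vartheta v.
\end{equation}

Our kernels are built from the three vectors
\[
a=(\db r)(\zeta),\qquad b=(\db r)(z),\qquad
\eta=\tfrac12\bigl(A(\zeta)+A(z)\bigr)(\zeta-z).
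\]
A smooth function which is $O(\rho^3)$ has first derivatives
$O(\rho^2)$. Thus
\begin{equation}\label{eta}
\begin{gathered}
L_j\eta=e_j+O(\rho),\qquad \bar L_j\eta=O(\rho),\\
\rho^2=|\eta|^2+O(\rho^3),\qquad \db\rho^2=\eta+O(\rho^2).
\end{gathered}
\end{equation}
We also put $\sigma=-r(\zeta)-r(z)$ and, on $D\times D$,
\[
\lambda=\frac1{R(\zeta)R(z)},\qquad P=\rho^2+\lambda\,r(\zeta)r(z).
\]

A \emph{boundary chart} is a chart centered on $\partial D$ in which
the metric is the Levi form of $r$. There we write $w=\zeta-z$ and
define
\begin{gather*}
\ell=\sum r_j(z)w_j,\qquad Q=\sum r_{jk}(z)w_jw_k,\qquad
\phi_0(\zeta,z)=-r(z)-\ell-\tfrac12Q,\\
\phi(\zeta,z)=\tfrac12\bigl(\phi_0(\zeta,z)
 +\overline{\phi_0(z,\zeta)}\bigr).
\end{gather*}
Thus $\phi(z,\zeta)=\overline{\phi(\zeta,z)}$.

\begin{lemma}\label{taylor}
In a boundary chart,
\begin{gather}
\phi+\bar\phi=\sigma+\rho^2+O(\rho^3),\qquad
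\phi=-r(z)-\ip\eta a+O(\rho^2),\label{phi1}\\
\db\phi=O(\rho^2),\qquad \db\bar\phi=\eta-a+O(\rho^2).\label{phi2}
\end{gather}
\end{lemma}

\begin{proof}
Modulo $O(\rho^3)$, Taylor's formula gives
\[
r(\zeta)=r(z)+2\re(\ell+\tfrac12Q)+\rho^2,\qquad
\sum r_{\bar j}(\zeta)\bar w_j=\bar\ell+\bar Q+\rho^2,
\]
and hence
$\overline{\phi_0(z,\zeta)}=-r(\zeta)+\bar\ell+\frac12\bar Q+\rho^2
=\phi_0(\zeta,z)$. So $\phi=\phi_0+O(\rho^3)$. Since
$\ell=\ip\eta a+O(\rho^2)$ and $\phi_0$ is holomorphic in $\zeta$, the
first three formulas follow. The last is obtained by applying $\db$ to
the first.
\end{proof}

By \eqref{phi1} we may, and do, take boundary charts so small that
\begin{equation}\label{rephi}
\re\phi\gtrsim\sigma+\rho^2\qquad\text{for }\zeta,z\in U\cap D.
\end{equation}
Cover $\overline D$ by finitely many boundary charts and
\emph{interior charts} $U\subset\subset D$. Choose real functions
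$\psi=\psi_U\in C_c^\infty(U)$ with $\sum_U\psi_U^2=1$ on
$\overline D$.

The function $R$ is smooth and positive on $D$. It is Lipschitz on
each chart, because $|d(R^2)|\lesssim\gamma\le R$ almost everywhere.
We can therefore fix $c>0$ so that
\[
\tfrac12\le R(\zeta)/R(z)\le2\quad\text{on}\quad
\Omega=\{(\zeta,z)\in(U\cap D)^2:\lambda\rho^2\le c\}.
\]

We now describe the change of scale. Fix $z\in U\cap D$ and let
$\delta=R(z)$. Divide the coordinates and the $\omega^j$ by $\delta$,
and divide $r$ and the metric by $\delta^2$. Then $\rho,R,\eta,a,b$
are divided by $\delta$, and $\sigma,\phi,P,1/\lambda$ by $\delta^2$.
The operators $L_j,\db,\vartheta$, acting on coefficients, are
multiplied by $\delta$. The set $\Omega$ and the Lipschitz constant of
$R$ do not change. As $\delta$ is bounded above, the derivatives of
$A$ and $\psi$, the second derivatives of $r$, and the constants in
\eqref{eta}--\eqref{rephi} remain under control, independently of $z$.
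After this change $R(z)=1$, and we say that we work \emph{at unit
scale}.

\begin{lemma}\label{unit}
Let $s=P^{1/2}$. On $\Omega$, in a boundary chart and at unit scale,
$\lambda$ and $a$ have bounded first derivatives, and
\begin{gather*}
\rho+\sigma\lesssim s\lesssim1,\qquad s^2\lesssim|\phi|\lesssim s,\\
\lambda=1+O(s),\qquad a=b+O(s),\qquad |a|^2=1+O(s).
\end{gather*}
\end{lemma}

\begin{proof}
We have $|b|^2+|r(z)|=1$ and $\frac12\le R(\zeta)\le2$, so $\rho$,
$\sigma$ and $s$ are bounded. The bounds on $dR$, on $dA$ and on the
second derivatives of $r$ show that $d\lambda$ and $da$ are bounded,
and that $\lambda-1$, $a-b$ and $r(\zeta)-r(z)$ are $O(\rho)$. Hence
\[
\sigma^2=(r(\zeta)-r(z))^2+4r(\zeta)r(z)\lesssim P,
\]
and $|a|^2=1+r(z)+O(\rho)=1+O(s)$. Finally, \eqref{rephi} and
\eqref{phi1} give
$P\lesssim\rho^2+\sigma\lesssim|\phi|\lesssim\sigma+\rho\lesssim s$.
\end{proof}

\begin{defn}\label{type}
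A kernel on $D\times D$, or its integral operator, is \emph{of type 1}
if the kernel is a finite sum of terms, each of which vanishes outside
the set $\Omega$ of one chart and is either $O(\rho^{1-2n})$ or, in a
boundary chart, $O(M)$, where
\[
M=\frac{R(\zeta)R(z)}{|\phi|^2P^{\,n-3/2}}.
\]
\end{defn}

This class is preserved by taking adjoints and by composing with
bounded multiplication operators.

\begin{prop}\label{young}
An operator of type 1 is bounded from $L^{p_1}(D)$ to $L^{p_2}(D)$ if
$1\le p_1\le p_2\le\infty$ and $1/p_2>1/p_1-1/(2n+2)$.
\end{prop}

\begin{proof}
The generalized Young inequality \cite[Appendix B]{Ra} says that if the
$L^\mu$ norm of a kernel in each variable is bounded uniformly in the
other, then its operator maps $L^{p_1}$ to $L^{p_2}$ for
$1/p_2=1/p_1+1/\mu-1$. Since $D$ has finite volume, it suffices to
check this hypothesis for $1<\mu<(2n+2)/(2n+1)$. It holds for
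$\rho^{1-2n}$, because $\mu(2n-1)<2n$.

Both $M$ and $\Omega$ are symmetric, so we fix $z$ and integrate
$M^\mu$ in $\zeta$. The integral is
$\delta^{2n-\mu(2n-1)}\lesssim1$ times its value at unit scale, where
we now work. Use the coordinates $x=A(z)(\zeta-z)$, rotated so that
$|\ell|=|b||x_1|$. By \eqref{phi1} and \eqref{rephi}, and because
$|b|^2+|r(z)|=1$,
\[
|\phi|\gtrsim\sigma+|b||x_1|+|x|^2\gtrsim\sigma+|x_1|+|x|^2.
\]
If $n=1$, this gives $|\phi|\gtrsim s$ and $M\lesssim\rho^{-1}$. If
$n\ge2$, the shell $t\le|x|\le2t$ contributes at most a constant times
\[
t^{(3-2n)\mu}\,t^{2n-2}\int_{\mathbb C}
\frac{dV(x_1)}{(|x_1|+t^2)^{2\mu}}\approx t^{\,2n+2-(2n+1)\mu},
\]
and the sum over dyadic $t\lesssim1$ converges.
\end{proof}

\section{The integral representation}

For the moment regard $\phi$ and $P$ as independent variables, with
$\re\phi>0$ and $P>0$. Put $h_{n-1}=h_n=0$ and, for $0\le q\le n-2$,
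\begin{equation}\label{h}
h_q=n\int_0^\infty\frac{t(1+t)^{n-q-2}}{(P+t\phi)^{n+1}}\,dt
=\sum_{j=0}^{n-q-2}\frac{c_{qj}}{\phi^{j+2}P^{\,n-1-j}}.
\end{equation}
The beta integral gives
$c_{qj}=\binom{n-q-2}{j}\frac{(j+1)!\,(n-j-2)!}{(n-1)!}$. We need only
know that these numbers are real and that $c_{q0}=1/(n-1)$.

\begin{lemma}\label{hlemma}
We have
\begin{alignat}{2}
(\partial_\phi+\partial_P)h_q&=\partial_Ph_{q-1},
 &\qquad&1\le q\le n-2,\label{h1}\\
P\partial_Ph_{q-1}+qh_{q-1}+(n-q-1)h_q&=0,
 &&1\le q\le n-1.\label{h2}
\end{alignat}
\end{lemma}

\begin{proof}
On functions of $P+t\phi$ we have
$\partial_\phi+\partial_P=(1+t)\partial_P$, which gives \eqref{h1}.
The function $nt^2(1+t)^{n-q-1}(P+t\phi)^{-n-1}$ vanishes at $t=0$
and, since $q\ge1$, at $t=\infty$. Integrate its derivative, using
$t^2=t(1+t)-t$ and $t\phi=(P+t\phi)-P$. The result is
\[
0=2h_{q-1}+(n-q-1)(h_{q-1}-h_q)-(n+1)h_{q-1}-P\partial_Ph_{q-1},
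\]
which is \eqref{h2}.
\end{proof}

Choose a real $\chi_0\in C_c^\infty(-c,c)$ equal to $1$ near $0$, and
set
\[
\chi=\psi(\zeta)\psi(z)\chi_0(\lambda\rho^2),\qquad
m=\frac{\lambda\sigma}{\phi P^n},\qquad k_q=m+h_q.
\]
Note that $|d\chi|\lesssim1/R(z)$. In a boundary chart we define, for
$0\le q\le n$,
\begin{equation}\label{K}
\cK_q(\zeta,z)=\chi\left(-\frac{\eta}{\rho^{2n}}
+\frac{\eta-\lambda r(\zeta)b}{P^n}
+k_q\,a^\dagger\eta b\right):\ \Lambda^q\to\Lambda^{q+1}.
\end{equation}
In an interior chart we keep only the first term. Let
$K_qu(\zeta)=\int_D\cK_q(\zeta,z)u(z)\,dV(z)$.

On the unit ball $R=1$, and the first two terms in the bracket are a
multiple of the $\bar z$-gradient of the Green function. In general
their sum vanishes when $r(\zeta)=0$, while the third term is
annihilated by $a^\dagger$. These two facts will give the boundary
condition.

Interchanging $\zeta$ and $z$ interchanges $a$ and $b$, changes the
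sign of $\eta$ and conjugates $k_q$. Put
\[
\xi=\eta+\lambda r(z)a,
\]
so that $a^\dagger\eta^\dagger=a^\dagger\xi^\dagger$. The kernel of
$K_{q-1}^*$ is then
\begin{equation}\label{Kstar}
\cK^*_{q-1}(\zeta,z)=\cK_{q-1}(z,\zeta)^\dagger
=\chi\left(\frac{\eta^\dagger}{\rho^{2n}}-\frac{\xi^\dagger}{P^n}
-k_{q-1}\,a^\dagger\xi^\dagger b\right).
\end{equation}

In partial derivatives of $m$ and $k_q$ we treat $\lambda\sigma$,
$\phi$ and $P$ as independent variables. At unit scale
$M\approx|\phi|^{-2}s^{3-2n}$, and the inequalities $\sigma\lesssim s$
and $s^2\lesssim|\phi|\lesssim s$ give
\begin{equation}\label{size}
\begin{gathered}
P^{-n},\ k_q=O(M/s),\qquad
\phi^{-1}P^{-n},\ \partial_\phi m=O(M/s^2),\\
\partial_\phi k_q,\ \partial_Pk_q=O(M/s^3).
\end{gathered}
\end{equation}
So the last two terms of \eqref{K} and of \eqref{Kstar} are $O(M)$ at
unit scale. They scale in the same way as $M$, and therefore $K_q$ is
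of type 1.

Off the diagonal we define
\[
\cF_q=\vartheta\cK_q+\db\cK_{q-1}^*,\qquad1\le q\le n,
\]
and we let $F_q$ be the operator with this kernel.

\begin{thrm}\label{basic}
Let $f\in\cD_q$, $q\ge1$, and let $u$ be a smooth $(0,q)$-form with
compact support in $D$. With $c_n=\pi^n/(n-1)!$,
\[
c_n(\psi^2f,u)=(\db f,K_qu)+(\db^*f,K_{q-1}^*u)-(f,F_qu).
\]
\end{thrm}

\begin{proof}
For $(\zeta,z)\in\Omega$ with $z$ in the support of $u$, the functions
$R(\zeta)$, $P$ and $|\phi|$ are bounded away from zero. There the
last two terms of \eqref{K} and \eqref{Kstar} are smooth, with bounded
derivatives. In the first terms substitute $z=\zeta-w$. Their
$\zeta$-derivatives at fixed $w$ are $O(|w|^{1-2n})$. Hence $K_qu$ and
$K^*_{q-1}u$ are $C^1$ on $D$, and they are bounded together with
their first derivatives. In particular $K_{q-1}^*u\in\Dom(\db)$.

Next we show that $v=K_qu$ lies in $\Dom(\db^*)$. For $\zeta$ near
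$\partial D$ and $z$ in the support of $u$, the distance $\rho$ is
bounded below and $P-\rho^2=O(|r(\zeta)|)$. So the first two terms of
\eqref{K} add up to $O(|r(\zeta)|)$. As $a^\dagger a^\dagger=0$, we
get $a^\dagger v=O(|r|)$ on $D$. The forms
$v_\epsilon=(1-\chi_0(r/\epsilon))v$ have compact support in $D$, and
\[
\db^*v_\epsilon=(1-\chi_0(r/\epsilon))\vartheta v
+\epsilon^{-1}\chi_0'(r/\epsilon)\,a^\dagger v.
\]
By bounded convergence, $v_\epsilon\to v$ and
$\db^*v_\epsilon\to\vartheta v$ in $L^2$ as $\epsilon\to0$. Since
$\db^*$ is closed, $v\in\Dom(\db^*)$ and $\db^*v=\vartheta v$.

It remains to prove
\begin{equation}\label{param}
\vartheta K_qu+\db K_{q-1}^*u=c_n\psi^2u+F_qu,
\end{equation}
for the theorem follows on pairing this with $f$. Replace $\rho^{-2n}$
by $(\rho^2+\epsilon)^{-n}$ in the first terms of the two kernels. By
\eqref{alg}--\eqref{eta}, uniformly in $\epsilon\ge0$,
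\begin{equation}\label{iso}
\begin{split}
\vartheta\frac{-\chi\eta}{(\rho^2+\epsilon)^n}
+\db\frac{\chi\eta^\dagger}{(\rho^2+\epsilon)^n}
&=\frac{n\chi}{(\rho^2+\epsilon)^n}
-\frac{n\chi(\eta^\dagger\eta+\eta\eta^\dagger)}
 {(\rho^2+\epsilon)^{n+1}}+O\Bigl(\frac{\rho^{1-2n}}{R(z)}\Bigr)\\
&=\frac{n\epsilon\chi}{(\rho^2+\epsilon)^{n+1}}
+O\Bigl(\frac{\rho^{1-2n}}{R(z)}\Bigr).
\end{split}
\end{equation}
The kernel $n\epsilon(\rho^2+\epsilon)^{-n-1}$ is an approximate
identity of mass $n\int_{\mathbb C^n}(1+|x|^2)^{-n-1}dV=c_n$, and
$\chi=\psi^2$ on the diagonal. The remainder converges, dominatedly,
to its value at $\epsilon=0$, which is the contribution of the first
terms to $\cF_q$. Letting $\epsilon\to0$ gives \eqref{param} in the
sense of distributions on $D$, and both sides are bounded forms.
\end{proof}

\section{Cancellation of the singular terms}

We must show that $\cF_q$, although it is made of derivatives of
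kernels of type 1, is itself of type 1 up to a factor $1/R$. We first
collect the properties of $\xi$ and $\lambda\sigma$.

\begin{lemma}\label{xi}
On $\Omega$, in a boundary chart and at unit scale,
\begin{gather*}
\xi=O(s),\qquad L_j\xi=e_j+O(s),\qquad \db P=\xi+O(s^2),\\
\db(\lambda\sigma)=-a+O(s),\qquad
\lambda\sigma=\phi+\bar\phi+O(s^2),\\
\ip\xi a=-\phi+O(s^2),\qquad |\xi|^2=P+O(s^3).
\end{gather*}
\end{lemma}

\begin{proof}
Both $r(\zeta)$ and $r(z)$ are $O(s)$. The first two lines are
therefore immediate from \eqref{eta}, \eqref{phi1} and Lemma
\ref{unit}. The same facts give
$\ip\xi a=\ip\eta a+r(z)+O(s^2)=-\phi+O(s^2)$ and
$2\re\ip\eta a=r(\zeta)-r(z)+O(s^2)$. Hence
\[
|\xi|^2=\rho^2+r(z)\bigl(r(\zeta)-r(z)\bigr)+r(z)^2+O(s^3)
=P+O(s^3).\qedhere
\]
\end{proof}

\begin{thrm}\label{cancel}
For $1\le q\le n$ the kernel $R(\zeta)\cF_q(\zeta,z)$ is of type 1.
\end{thrm}

\begin{proof}
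The first terms of \eqref{K} and \eqref{Kstar} are covered by
\eqref{iso} with $\epsilon=0$. The contribution of the other terms
scales like $M/R$, so it suffices to show that it is $O(M)$ at unit
scale. Write $\equiv$ for equality modulo $O(M)$ of operators on
$\Lambda^q$. The terms being differentiated are themselves $O(M)$, so
we may ignore $\chi$ and the parts of order zero in $\db$ and
$\vartheta$. All remainders below are estimated by \eqref{size}. We
show that the second terms contribute
\[
S=\Bigl(\frac{a^\dagger}{P^n}
+\frac{n\sigma\,\xi^\dagger}{P^{n+1}}\Bigr)b,
\]
and that the third terms contribute $-S$.

\smallskip
\emph{The second terms.} The vector $\eta-\lambda r(\zeta)b$ equals
$\xi+\sigma b+O(s^2)$, and its derivative along $L_j$ is
$e_j-(L_jr)b+O(s)$. Also $\sum(L_jr)e_j^\dagger=a^\dagger$ and
$\bar L_j(\xi^\dagger)=(L_j\xi)^\dagger$. So \eqref{alg},
\eqref{leibniz} and Lemma \ref{xi} give
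\begin{align*}
\vartheta\frac{\eta-\lambda r(\zeta)b}{P^n}
&\equiv\frac{n\,\xi^\dagger(\xi+\sigma b)}{P^{n+1}}
+\frac{a^\dagger b-(n-q)}{P^n},\\
-\db\frac{\xi^\dagger}{P^n}
&\equiv\frac{n\,\xi\xi^\dagger}{P^{n+1}}-\frac q{P^n}.
\end{align*}
Since $\xi^\dagger\xi+\xi\xi^\dagger=|\xi|^2=P+O(s^3)$, the sum is
$\equiv S$.

\smallskip
\emph{The third terms.} If $q=n$, then $b=0$ on $\Lambda^q$, so both
$S$ and the third terms vanish. Let $q\le n-1$. By \eqref{phi2} and
Lemma \ref{xi}, $\db\phi=O(s^2)$, while $\db\bar\phi$ and $\db P$ both
equal $\xi+O(s^2)$ up to a multiple of $a$. The chain rule therefore
gives
\begin{align}
\beta:=\db k_{q-1}
&=(\partial_Pk_{q-1})\,\xi-\frac{a}{\phi P^n}+O(M/s),\label{beta}\\
(\db\bar k_q)^\dagger a^\dagger
&=k_q'\,\xi^\dagger a^\dagger+O(M/s),\qquad
k_q':=(\partial_\phi+\partial_P)k_q.\notag
\end{align}
A derivative falling on $a^\dagger$ produces a term $O(M)$, and $b$
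does not depend on $\zeta$. Thus, by \eqref{alg} and \eqref{leibniz},
\begin{align*}
\vartheta(k_q\,a^\dagger\eta b)
&\equiv k_q'\,a^\dagger\xi^\dagger\eta b+(n-q-1)k_q\,a^\dagger b,\\
-\db(k_{q-1}\,a^\dagger\xi^\dagger b)
&\equiv-\beta a^\dagger\xi^\dagger b+qk_{q-1}\,a^\dagger b.
\end{align*}
By \eqref{alg} again,
$\beta a^\dagger\xi^\dagger=a^\dagger\xi^\dagger\beta
+\ip\beta a\xi^\dagger-\ip\beta\xi a^\dagger$. The two right sides add
up to
\begin{equation}\label{three}
a^\dagger\xi^\dagger(k_q'\eta-\beta)b-\ip\beta a\,\xi^\dagger b
+\bigl[\ip\beta\xi+qk_{q-1}+(n-q-1)k_q\bigr]a^\dagger b.
\end{equation}

The first summand of \eqref{three} vanishes if $q=n-1$, since $b$ then
maps into $\Lambda^n$. Let $q\le n-2$. We have $ab=(a-b)b=O(s)$, hence
$\xi b=\eta b+O(s^2)$, and \eqref{beta} yields
$\beta b=(\partial_Pk_{q-1})\eta b+O(M/s)$. By \eqref{h1},
\[
k_q'-\partial_Pk_{q-1}=\partial_\phi m=O(M/s^2).
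\]
As $\xi$ and $\eta$ are $O(s)$, the first summand is $\equiv0$.

For the second summand, \eqref{h} and $c_{q-1,0}=1/(n-1)$ give
\[
-\phi\,\partial_Pk_{q-1}
=\frac{n\lambda\sigma}{P^{n+1}}+\frac1{\phi P^n}+O(M/s).
\]
Using \eqref{beta}, $\ip\xi a=-\phi+O(s^2)$ and $|a|^2=1+O(s)$, we
obtain
\[
\ip\beta a=-\phi\,\partial_Pk_{q-1}-\frac1{\phi P^n}+O(M/s)
=\frac{n\sigma}{P^{n+1}}+O(M/s).
\]
The second summand is therefore
$\equiv-n\sigma P^{-n-1}\xi^\dagger b$.

For the third summand, \eqref{beta} and Lemma \ref{xi} give
$\ip\beta\xi\equiv P\partial_Pk_{q-1}+\bar\phi/(\phi P^n)$. The terms
of the bracket which contain $h_{q-1}$ or $h_q$ now cancel by
\eqref{h2}. Since $P\partial_Pm=-nm$, what is left is
\[
\frac{\bar\phi}{\phi P^n}-nm+qm+(n-q-1)m
=\frac{\bar\phi-\lambda\sigma}{\phi P^n}\equiv-\frac1{P^n}.
\]
So \eqref{three} is $\equiv-S$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
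Put
\[
T_q=\frac1{c_n}\sum_UK_q^*,\qquad E_q=-\frac1{c_n}\sum_U(RF_q)^*.
\]
These operators are of type 1, the second by Theorem \ref{cancel}.
Since $R(\zeta)\approx R(z)$ on $\Omega$, the integral $E_q(f/R)$
converges absolutely almost everywhere and is locally square
integrable in $D$. Summing Theorem \ref{basic} over the charts and
applying Fubini's theorem, we get
\[
(f,u)=\bigl(T_q\db f+T_{q-1}^*\db^*f+E_q(f/R),\,u\bigr)
\]
for every test form $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ehsani}]
We use only that $\gamma$ is Lipschitz and that
$0\le\gamma\lesssim R$. In particular the Morse hypothesis is not
needed, and it does not matter how $\gamma$ is continued away from
$\partial D$.

For $\alpha\ge1$ the function $\gamma^\alpha$ is Lipschitz, with
$|d\gamma^\alpha|\lesssim\gamma^{\alpha-1}$. Multiplication by it
preserves $\Dom(\db)$, and by duality $\Dom(\db^*)$, and the rules
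\eqref{leibniz} hold. Theorem \ref{main}, applied to $\gamma^\alpha f$,
gives
\begin{equation}\label{weighted}
\gamma^\alpha f=T_q(\gamma^\alpha\db f)
+T_{q-1}^*(\gamma^\alpha\db^*f)+Z_1(\gamma^{\alpha-1}f).
\end{equation}
Take $\alpha=3/2$ and multiply by $\gamma^{3/2}$. This is \eqref{eh1},
with $\tilde T_q=\gamma^{3/2}T_q\gamma^{3/2}$ and the single error
term $\gamma^{3/2}Z_1(\gamma^{1/2}f)$. Take $\alpha=2$ and multiply by
$\gamma$. This is \eqref{eh2}.
\end{proof}

\begin{remark}\label{compare}
In \cite{Eh} the class $Z_1$ is described by the local form of the
kernels, rather than by a majorant. Our kernels in \eqref{eh2} have
that form too. Let $r$ be Morse, and continue $\gamma$ as a smooth
positive function in $D$. Then $|r|\lesssim\gamma^2$, so
$R\approx\gamma$, and our $|\phi|$ and $P$ are comparable to those of
\cite{Eh}, which we use in this remark. As there, let $\cE_{j,k}$
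denote a form which is smooth on $D\times D$ and $O(\gamma^k\rho^j)$.

The proofs above exhibit each kernel in \eqref{eh2} as
$\gamma\,\cE_{3,0}\rho^{-2n-2}+\gamma\cA$, where $\cA$ is smooth on
$D\times D$ and $O(M)$. The first part is an isotropic kernel of order
$1-2n$ times $\gamma$. Multiply the second by
$1=\rho^2/P+(P-\rho^2)/P$ and use $|r(z)|\lesssim\gamma P^{1/2}$. This
gives
\[
\gamma\cA=\frac{\cE_{1,2}+r(\zeta)\,\cE_{0,2}}{\phi^2P^{\,n-1}},
\]
which is a sum of two expressions of double type $(1,1)$ in the
terminology of \cite{Eh}.
\end{remark}

\section{Estimates}

Iterating \eqref{weighted} gives the $L^\infty$ estimate of \cite{Eh},
with $\gamma^{n+3}$ in place of $\gamma^{3(n+2)}$.

\begin{thrm}
Let $D$ be any Henkin-Leiterer domain. For $f\in\cD_q$, $q\ge1$,
\[
\|\gamma^{n+3}f\|_\infty\lesssim\|\gamma^2\db f\|_\infty
+\|\gamma^2\db^*f\|_\infty+\|f\|_2.
\]
\end{thrm}

\begin{proof}
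Let $1/p_j=1/2-j/(2n+4)$, so that $p_0=2$ and $p_{n+2}=\infty$. For
$1\le j\le n+2$, Proposition \ref{young} and \eqref{weighted} with
$\alpha=j+1$ give
\[
\|\gamma^{j+1}f\|_{p_j}\lesssim\|\gamma^2\db f\|_\infty
+\|\gamma^2\db^*f\|_\infty+\|\gamma^jf\|_{p_{j-1}}.
\]
These $n+2$ inequalities together prove the theorem.
\end{proof}

\end{document}
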